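\documentclass[10pt]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\tilde{\mathbb{E}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}

\title[Large deviations for stochastic approximation]{Stochastic Approximation and Polyak--Ruppert Averaging:\\ Large Deviation Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

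\begin{abstract}
We study a nonlinear Robbins--Monro recursion in $\R^d$ with step sizes $\gamma_n$ of order $n^{-\alpha}$, started from a given point at time zero. We prove large deviation principles for its last iterate, at speed $1/\gamma_n$, and for its Polyak--Ruppert average, at speed $n$. The first rate function is the value of an infinite horizon problem in reversed time, which is discounted when $\alpha=1$. The second is a minimal mean action over stationary measures, and does not depend on the step sizes. The results cover strongly convex sample losses with possibly degenerate noise, and nonconvex objectives with elliptic noise. We also show that, on a whole neighborhood of the target, the average has exactly the rate function of the M-estimator computed from the full sample. In exponential families with a bounded sufficient statistic, averaged projected stochastic gradient descent therefore attains Bahadur's bound at every sufficiently small fixed tolerance. The proofs use a stochastic control representation and a time reversal developed for self-interacting processes.
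\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stochastic approximation scheme
\[
X_k=X_{k-1}+\gamma_k\,g(X_{k-1},\xi_k),\qquad X_0=x_0\in\R^d,
\]
of Robbins and Monro \cite{RM}. The $\xi_k$ are independent with a common law $\mu$, and $\gamma_k$ is of order $k^{-\alpha}$ with $0<\alpha\le1$. The scheme looks for a zero of the mean field $h(x)\doteq\E g(x,\xi_1)$. Stochastic gradient descent is the case in which $-g(\cdot,z)$ is the gradient of a loss. After $n$ steps one reports either the last iterate $X_n$ or, following Ruppert and Polyak \cite{Rup,PJ}, the average $\bar X_n\doteq n^{-1}\sum_{k<n}X_k$. We ask for the exact exponential rate at which these outputs avoid a given set. For $X_n$ with steps $a/k$, Bajovi\'c, Jakoveti\'c and Kar \cite{BJK} found the rate for quadratic objectives, and an upper bound for strongly convex ones. To our knowledge the exact rate has remained open for $X_n$ in general nonlinear multidimensional problems, and for $\bar X_n$ in nonlinear problems of any dimension.

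We prove a large deviation principle (LDP) for both outputs. Let
\[
H(x,p)\doteq\log\E e^{p\cdot g(x,\xi_1)},\qquad L(x,v)\doteq\sup_{p\in\R^d}\,[p\cdot v-H(x,p)],\qquad
\beta\doteq\lim_{k\to\infty}\Big(\frac1{\gamma_k}-\frac1{\gamma_{k-1}}\Big).
\]
Theorem \ref{thm:last} gives an LDP for $X_n$ with speed $1/\gamma_n$ and rate function
\[
I(x)=\inf\int_0^\infty e^{-\beta s}L(\psi(s),-\dot\psi(s))\,ds .
\]
The infimum is over paths with $\psi(0)=x$ that satisfy a growth condition at infinity. For $\alpha<1$, Theorem \ref{thm:avg} gives an LDP for $\bar X_n$ with speed $n$ and rate function
\[
J(y)=\inf\int L(x,v)\,\pi(dx\,dv).
\]
Here the infimum is over stationary laws of position and velocity whose mean position is $y$.

The function $J$ can be compared with a statistical benchmark. The M-estimator, or empirical risk minimizer, stores the whole sample and solves $\sum_{k\le n}g(x,\xi_k)=0$. Under regularity conditions its large deviations are governed by $\ell(x)\doteq L(x,0)$; see \cite{RR,Arc}. Polyak and Juditsky \cite{PJ} showed that $\bar X_n$ has the same limiting covariance as this estimator, which suggests that $J$ and $\ell$ agree to second order at the target $x^*$. Theorem \ref{thm:eff} shows that the two rates are \emph{equal} on a neighborhood of $x^*$. Far from $x^*$ the average can be strictly worse, even for a strongly convex objective (Section \ref{sec:ex}).

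We next describe earlier work. Large deviations for the scalar Robbins--Monro process were studied by Woodroofe \cite{Woo}. Kushner \cite{Kus} and Dupuis and Kushner \cite{DK} proved sample path estimates with decreasing steps, and a discount factor already appears in \cite{Kus}. Hult, Lindhe, Nyquist and Wu \cite{HLNW} extended these estimates to state dependent Markov noise. In those sample path results the recursion is restarted from a prescribed point at step $n$ and is observed over a bounded interval of the limiting dynamics. They do not give the law of $X_n$ itself, which depends on an interval of unbounded length. For the recursion started at time zero there are concentration inequalities \cite{FM,FF} and large deviation upper bounds; see \cite{BJK,JKL,ABJKS} and the references there. Van Parys \cite{vP} determines the best worst-case exponent over nonsmooth convex problems, with steps that depend on the horizon. Azizian et al.\ \cite{AIMM} treat a constant step size that tends to zero.

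The closest relatives of Theorem \ref{thm:avg} concern diffusions whose noise vanishes as the time horizon grows. They are due to Budhiraja and Zoubouloglou \cite{BZ} and to Bertini, Gabrielli and Landim \cite{BGL}, and in \cite{BGL} the rate is likewise a mean action per unit time. The stationary laws that we use are the closed measures of Lagrangian dynamics \cite{Mat,Man}.

Our assumptions are as follows. The upper bounds need only confinement, sub-Gaussian tails and continuity of $H$, and they hold throughout the strongly convex setting of \cite{BJK}. The global lower bounds need in addition that either every sample map contracts or the noise is elliptic. In the elliptic case $h$ may have any number of equilibria or cycles. The lower bound for $X_n$ then requires $\alpha>1/2$, and we show that it can fail for every $\alpha\le1/2$. For nonconvex problems with bounded noise we obtain only the upper bounds. Theorem \ref{thm:eff} needs neither contracting samples nor ellipticity, and it allows projection onto a convex set. It applies to least squares, logistic regression and quantile estimation.

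The method comes from the work of Budhiraja and Coghi \cite{BC} on self-interacting jump processes, and from its discrete time predecessor \cite{BWZ}. Those papers write a Laplace functional as a stochastic control problem, pass to logarithmic time, and run that time backward from the terminal instant. The whole history is then described by one discounted problem on $[0,\infty)$. An occupation measure is a stochastic approximation with step $1/n$, and we apply the same idea in the time scale $\sum_k\gamma_k$. Three further arguments are needed. First, the state space is not compact, so a condition at infinity has to be identified for the reversed paths. Second, the lower bound in \cite{BC} uses affine dependence on the occupation measure and ergodicity. We replace these by an estimate for following a given path during the entire run. For $\bar X_n$ this estimate is combined with the superposition principle for the continuity equation. Third, Theorem \ref{thm:eff} rests on a quadratic subsolution of a Hamilton--Jacobi inequality, in the spirit of the storage functions of Willems \cite{Wil}.

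Sections \ref{sec:model} and \ref{sec:main} contain the model and the results, and Section \ref{sec:rep} the control representation. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Sections \ref{sec:prep} and \ref{sec:lower}. Section \ref{sec:cpt} treats level sets, Section \ref{sec:eff} the comparison with the M-estimator, and Section \ref{sec:ex} examples.

\subsection{Notation}
For a Polish space $\mathcal X$, $\clp(\mathcal X)$ is the space of probability measures with the weak topology, and $R(\cdot\|\cdot)$ is relative entropy. For a closed subset $\mathcal X$ of a Euclidean space, $\clp_1(\mathcal X)$ consists of the laws with a finite first moment and carries the Wasserstein distance of order one. Sets with bounded second moments are relatively compact in $\clp_1(\mathcal X)$. A \emph{rate function} is a $[0,\infty]$-valued function with compact sublevel sets. A sequence $Z_n$ satisfies the \emph{LDP upper bound}, respectively \emph{lower bound}, with speed $r_n$ and rate function $I$ if
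\[
\limsup_{n\to\infty}\frac1{r_n}\log\PP(Z_n\in F)\le-\inf_FI,\qquad\text{respectively}\qquad
\liminf_{n\to\infty}\frac1{r_n}\log\PP(Z_n\in G)\ge-\inf_GI,
\]
for all closed $F$ and open $G$. The letter $C$ denotes finite constants that may change from line to line and never depend on $k$ or $n$. Subscripts record dependence on parameters that are later varied.

\section{Model and Local Rate Function}\label{sec:model}

Let $\clz$ be a Polish space and let $\xi_1,\xi_2,\dots$ be independent with law $\mu\in\clp(\clz)$. Let $K\subset\R^d$ be closed and convex, with $0\in K$, and let $\Pi_K$ be the Euclidean projection onto $K$. Given $x_0\in K$ and a measurable $g:K\times\clz\to\R^d$, define
\begin{equation}\label{eq:sa}
X_0\doteq x_0,\qquad X_k\doteq\Pi_K\big(X_{k-1}+\gamma_kg(X_{k-1},\xi_k)\big),\qquad \bar X_n\doteq\frac1n\sum_{k=0}^{n-1}X_k .
\end{equation}
The choice $K=\R^d$ gives the scheme of the Introduction. The step sizes are
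\[
\gamma_k\doteq a(k+k_0)^{-\alpha},\quad k\ge1,\qquad\text{where } a>0,\ k_0\ge0,\ 0<\alpha\le1 .
\]
We put $\gamma_0\doteq\gamma_1$, $t_0\doteq0$ and $t_k\doteq\gamma_1+\dots+\gamma_k$. The constant $\beta$ equals $1/a$ if $\alpha=1$ and $0$ if $\alpha<1$, and
\begin{equation}\label{eq:ratio}
\gamma_{k-1}/\gamma_k=1+(\beta+o(1))\gamma_k .
\end{equation}
We write $g(x,\rho)\doteq\int g(x,z)\rho(dz)$, so that $h(x)=g(x,\mu)$. The functions $H$ and $L$ are defined on $K\times\R^d$ as in the Introduction. The following assumption is in force throughout.

\begin{assumption}\label{as:main}
There are $m>\beta/2$, $C_g<\infty$, $\theta>0$ and a measurable $B:K\times\clz\to[0,\infty)$ such that $\sup_{x\in K}\int e^{\theta B(x,z)}\mu(dz)<\infty$ and
\[
|g(x,z)|^2\le C_g|x|^2+B(x,z),\qquad x\cdot g(x,z)\le-m|x|^2+B(x,z),\qquad (x,z)\in K\times\clz .
\]
Moreover, $H(\cdot,p)$ is continuous for each $p\in\R^d$.
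\end{assumption}

The function $H$ is then locally bounded, and it is convex and smooth in $p$. Hence $H$ is jointly continuous and $h=\nabla_pH(\cdot,0)$ is continuous. The function $L$ is nonnegative, lower semicontinuous, and convex in $v$, with $L(x,h(x))=0$. Applying \cite[Lemma 6.2.3]{DE} to the law of $g(x,\xi_1)$ gives
\begin{equation}\label{eq:Lent}
L(x,v)=\inf\{R(\rho\|\mu):\rho\in\clp(\clz),\ g(x,\rho)=v\},
\end{equation}
and when $L(x,v)<\infty$ the infimum is attained. The minimizer is unique by strict convexity, and we denote it by $\rho^{x,v}$. The map $(x,v)\mapsto\rho^{x,v}$ has a Borel graph and is therefore Borel measurable.

The entropy inequality $\theta\int B(x,z)\rho(dz)\le R(\rho\|\mu)+\log\int e^{\theta B(x,z)}\mu(dz)$ gives
\begin{equation}\label{eq:ent}
\int|g(x,z)|^2\rho(dz)\le C\big(1+|x|^2+R(\rho\|\mu)\big),\qquad
x\cdot g(x,\rho)\le-m|x|^2+C\big(1+R(\rho\|\mu)\big).
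\end{equation}
In particular $|h(x)|\le C(1+|x|)$, and by \eqref{eq:Lent},
\begin{equation}\label{eq:Lbd}
|v|^2\le C\big(1+|x|^2+L(x,v)\big),\qquad x\cdot v\le-m|x|^2+C\big(1+L(x,v)\big).
\end{equation}
Finally, the variables $g(x,\xi_1)$ with $|x|\le M$ are uniformly sub-Gaussian. Thus $H(x,p)\le p\cdot h(x)+C_M|p|^2$ for such $x$, and
\begin{equation}\label{eq:transp}
|v-h(x)|^2\le C_ML(x,v),\qquad |x|\le M .
\end{equation}

\section{Main Results}\label{sec:main}

We first define the two rate functions, for $K=\R^d$. Call $\psi:[0,\infty)\to\R^d$ \emph{admissible} if it is locally absolutely continuous and
\begin{equation}\label{eq:adm}
\liminf_{s\to\infty}e^{-\beta s}|\psi(s)|^2<\infty .
\end{equation}
Set $A(\psi)\doteq\infty$ if $\psi$ is not admissible, and define
\[
A(\psi)\doteq\int_0^\infty e^{-\beta s}L(\psi(s),-\dot\psi(s))\,ds\quad\text{for admissible }\psi,\qquad
I(x)\doteq\inf\{A(\psi):\psi(0)=x\}.
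\]
A condition such as \eqref{eq:adm} is necessary. Without it, solving $\dot x=h(x)$ backward in time would give $I\equiv0$.

Let $\clm$ be the set of $\pi\in\clp(\R^d\times\R^d)$ with finite second moments such that
\begin{equation}\label{eq:closed}
\int\nabla f(x)\cdot v\,\pi(dx\,dv)=0\qquad\text{for all }f\in C_c^\infty(\R^d).
\end{equation}
By cutting off and mollifying, \eqref{eq:closed} extends to all $f\in C^1(\R^d)$ with $|\nabla f(x)|\le C(1+|x|)$. Define
\[
J(y)\doteq\inf\Big\{\int L\,d\pi:\ \pi\in\clm,\ \int x\,\pi(dx\,dv)=y\Big\}.
\]
The function $J$ is convex. Taking $\pi=\delta_{(y,0)}$ shows that $J(y)\le\ell(y)=L(y,0)$.

The global lower bounds use the following condition.

\begin{assumption}\label{as:low}
At least one of the following holds.
\begin{enumerate}
\item[(a)] For all $x,y\in\R^d$ and $z\in\clz$,
\[
|g(x,z)-g(y,z)|\le C|x-y|,\qquad (x-y)\cdot(g(x,z)-g(y,z))\le-m|x-y|^2 .
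\]
\item[(b)] The field $h$ is Lipschitz, and for some $c_0>0$ we have $H(x,p)\ge p\cdot h(x)+c_0|p|^2$ for all $x,p\in\R^d$.
\end{enumerate}
\end{assumption}

\begin{remark}
Part (a) holds for uniformly smooth and strongly convex sample losses, and for a smooth strongly convex objective with additive noise. The noise may be degenerate or have finite support. Part (b) involves no convexity. By Jensen's inequality, its bound on $H$ holds whenever $g$ contains an independent additive Gaussian term with uniformly positive definite covariance. Some condition of this type is needed. If there is no noise and $x_0$ is one of several zeros of $h$, then $I$ and $J$ vanish at the other zeros, which are never approached.
\end{remark}

\begin{theorem}[Last iterate]\label{thm:last}
Let $K=\R^d$ and $0<\alpha\le1$. Then $I$ is a rate function, and $X_n$ satisfies the LDP upper bound with speed $1/\gamma_n$ and rate function $I$. The matching lower bound holds under Assumption \ref{as:low}(a). It holds under Assumption \ref{as:low}(b) if $\alpha>1/2$.
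\end{theorem}

\begin{theorem}[Average]\label{thm:avg}
Let $K=\R^d$ and $0<\alpha<1$. Then $J$ is a rate function, and $\bar X_n$ satisfies the LDP upper bound with speed $n$ and rate function $J$. The matching lower bound holds under Assumption \ref{as:low}.
\end{theorem}

In the third theorem $K$ is arbitrary, we put $\ell\doteq\infty$ outside $K$, and Assumption \ref{as:low} is replaced by the following.

\begin{assumption}\label{as:eff}
There are an interior point $x^*$ of $K$ and constants $m_*,\sigma>0$ such that:
\begin{enumerate}
\item[(a)] $(x-x^*)\cdot h(x)\le-m_*|x-x^*|^2$ for all $x\in K$;
\item[(b)] $H(x,p)\le p\cdot h(x)+\sigma^2|p|^2$ for all $x\in K$ and $p\in\R^d$;
\item[(c)] $H$ is $C^2$ near $(x^*,0)$, and the covariance matrix of $g(x^*,\xi_1)$ is nonsingular.
\end{enumerate}
\end{assumption}

\begin{theorem}[Efficiency of averaging]\label{thm:eff}
Let $0<\alpha<1$ and suppose that Assumption \ref{as:eff} holds. There is an $r>0$ such that
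\[
\limsup_{n\to\infty}\frac1n\log\PP(\bar X_n\in F)\le-\min\{r,\inf_F\ell\}
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac1n\log\PP(\bar X_n\in G)\ge-\inf_G\ell
\]
for every closed $F$ and every open $G$ with $\inf_G\ell<r$. Moreover, for every sufficiently small $\delta>0$,
\begin{equation}\label{eq:bahadur}
\lim_{n\to\infty}\frac1n\log\PP(|\bar X_n-x^*|>\delta)=-\inf_{|x-x^*|>\delta}\ell(x).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:last}, \ref{thm:avg} and \ref{thm:eff}]
For the first two theorems, see Section \ref{sec:upper} for the upper bounds, Section \ref{sec:lower} for the lower bounds, and Section \ref{sec:cpt} for the level sets. Section \ref{sec:eff} proves the third.
\end{proof}

\section{Laplace Asymptotics and Control Representation}\label{sec:rep}

We use the standard passage from Laplace asymptotics to large deviation bounds \cite[Theorem 1.8 and Corollary 1.10]{BD}. For a sequence $Z_n$ and a speed $r_n$, write
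\[
W_n(\Phi)\doteq-\frac1{r_n}\log\E e^{-r_n\Phi(Z_n)} .
\]
If $I$ is a rate function and $\liminf_nW_n(\Phi)\ge\inf(\Phi+I)$ for all bounded continuous $\Phi$, then the LDP upper bound holds. If $\limsup_nW_n(\Phi)\le\Phi(x)+c$ for all bounded Lipschitz $\Phi$, then $\liminf_nr_n^{-1}\log\PP(Z_n\in G)\ge-c$ for every open $G\ni x$. To see the latter, take $\Phi=(c+1)\min\{1,|\cdot-x|/\eps\}$ with $\eps$ small.

A \emph{control} is a sequence of stochastic kernels $\nu_k=\nu_k(dz\,|\,\xi_1,\dots,\xi_{k-1})$, $1\le k\le n$. We write $\Ec$ for expectation under the law on $\clz^n$ that gives $\xi_k$ the conditional distribution $\nu_k$. The process $X_k$ is still defined by \eqref{eq:sa}. Put
\[
g_k\doteq g(X_{k-1},\xi_k),\qquad v_k\doteq g(X_{k-1},\nu_k),\qquad c_k\doteq R(\nu_k\|\mu),\qquad S_n\doteq\Ec\sum_{k=1}^nc_k .
\]
Only controls with $S_n<\infty$ are considered. The variables $g_k-v_k$ are martingale differences under $\Ec$, and $c_k\ge L(X_{k-1},v_k)$ by \eqref{eq:Lent}. If $Z_n$ is a function of $\xi_1,\dots,\xi_n$ and $\Phi$ is bounded and measurable, the variational formula and the chain rule for relative entropy \cite[Proposition 2.3 and Theorem 2.6]{BD} give
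\begin{equation}\label{eq:rep}
W_n(\Phi)=\inf_{\text{controls}}\Big[\Ec\,\Phi(Z_n)+\frac{S_n}{r_n}\Big].
\end{equation}

\subsection{A priori estimates}
Comparison with integrals shows that, for every $\eta>0$,
\begin{equation}\label{eq:sums}
\sup_k\sum_{j\le k}\gamma_je^{-\eta(t_k-t_j)}<\infty,\qquad \sup_j\sum_{k\ge j}\gamma_ke^{-\eta(t_k-t_j)}<\infty .
\end{equation}
Since $1/\gamma_k$ increases, summation by parts gives, for any sequence $(a_k)$,
\begin{equation}\label{eq:abel}
\Big|\sum_{k=1}^n\frac{a_k-a_{k-1}}{\gamma_k}\Big|\le\frac2{\gamma_n}\max_{k\le n}|a_k| .
\end{equation}

\begin{lemma}\label{lem:rec}
Let $\kappa>\beta$ and $\eta\doteq(\kappa-\beta)/2$. Suppose that $u_k,b_k\ge0$ satisfy $u_k\le(1-\kappa\gamma_k+C_1\gamma_k^2)u_{k-1}+\gamma_kb_k$ for $1\le k\le n$. Then, for $k\le n$,
\[
u_k\le C\gamma_k\Big(e^{-\eta t_k}u_0+\sum_{j=1}^ke^{-\eta(t_k-t_j)}b_j\Big),\qquad\text{and}\qquad
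\sum_{k=0}^nu_k\le C\Big(u_0+\sum_{k=1}^nb_k\Big),
\]
where $C$ depends only on $\kappa$, $C_1$ and the step sizes.
\end{lemma}

\begin{proof}
We have $u_k/\gamma_k\le a_ku_{k-1}/\gamma_{k-1}+b_k$, where $a_k\doteq(1-\kappa\gamma_k+C_1\gamma_k^2)^+\gamma_{k-1}/\gamma_k$. By \eqref{eq:ratio}, $a_k\le e^{-\eta\gamma_k}$ for all but finitely many $k$. Hence $a_{j+1}\cdots a_k\le Ce^{-\eta(t_k-t_j)}$, and iteration gives the first bound. Summing it and using \eqref{eq:sums} gives the second.
\end{proof}

\begin{lemma}\label{lem:mom}
For every control and $k\le n$,
\[
\Ec|X_k|^2\le C(1+\gamma_kS_n),\qquad\text{and}\qquad \sum_{k=1}^n\Ec\big(|X_{k-1}|^2+|g_k|^2\big)\le C(n+S_n).
\]
\end{lemma}

\begin{proof}
Since $0\in K$, we have $|X_k|^2\le|X_{k-1}|^2+2\gamma_kX_{k-1}\cdot g_k+\gamma_k^2|g_k|^2$. Let $u_k\doteq\Ec|X_k|^2$. By \eqref{eq:ent},
\begin{equation}\label{eq:gk}
\Ec|v_k|^2\le\Ec|g_k|^2\le C(1+u_{k-1}+\Ec c_k)
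\end{equation}
and $u_k\le(1-2m\gamma_k+C\gamma_k^2)u_{k-1}+C\gamma_k(1+\Ec c_k)$. Apply Lemma \ref{lem:rec} with $\kappa=2m$ and $b_k=C(1+\Ec c_k)$. In the first bound the constant part of $b_j$ contributes at most $C$, by \eqref{eq:sums} and because $\gamma_k\le\gamma_j$ for $j\le k$. The second bound and \eqref{eq:gk} give the estimate of the sum.
\end{proof}

\subsection{Rescaling and time reversal}
Following \cite{BC}, we measure time backward from step $n$. For $1\le k\le n$ and $s\in[t_n-t_k,\,t_n-t_{k-1})$, let
\[
Y^n(s)\doteq X_{k-1},\qquad V^n(s)\doteq v_k,\qquad \omega^n(s)\doteq\gamma_n/\gamma_k .
\]
All three functions are set to zero for $s\ge t_n$. By \eqref{eq:ratio},
\begin{equation}\label{eq:omega}
0\le\omega^n\le1,\qquad \omega^n(s)\to e^{-\beta s}\ \text{ uniformly on compact sets}.
\end{equation}
The cost at speed $1/\gamma_n$ satisfies
\begin{equation}\label{eq:revcost}
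\gamma_n\sum_{k=1}^nc_k\ge\int_0^{t_n}\omega^n(s)L(Y^n(s),V^n(s))\,ds .
\end{equation}

The next lemma shows that a path of finite action satisfies much more than \eqref{eq:adm}.

\begin{lemma}\label{lem:growth}
If $A(\psi)<\infty$, then for all $s\ge0$,
\begin{equation}\label{eq:growth}
|\psi(s)|^2\le C+C\int_s^\infty e^{-2m(u-s)}L(\psi(u),-\dot\psi(u))\,du .
\end{equation}
Consequently $e^{-\beta s}|\psi(s)|^2\le C(1+A(\psi))$. If $\beta>0$, then $e^{-\beta s}|\psi(s)|^2\to0$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The second inequality in \eqref{eq:Lbd}, with $v=-\dot\psi$, gives
\[
-\frac d{du}\big(e^{-2mu}|\psi(u)|^2\big)\le Ce^{-2mu}\big(1+L(\psi(u),-\dot\psi(u))\big)\quad\text{for a.e. }u .
\]
Since $2m>\beta$, \eqref{eq:adm} provides $T_j\to\infty$ with $e^{-2mT_j}|\psi(T_j)|^2\to0$. Integrating over $[s,T_j]$ proves \eqref{eq:growth}. The other claims follow from $e^{-\beta s}e^{-2m(u-s)}\le e^{-\beta u}$ for $u\ge s$.
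\end{proof}

\section{Laplace Upper Bounds}\label{sec:upper}

In both cases we choose nearly optimal controls in \eqref{eq:rep}, prove tightness, and identify the limit points.

\subsection{The last iterate}
Here $K=\R^d$.

\begin{lemma}\label{lem:lsc}
Let $\psi^n$ be absolutely continuous on $[0,T]$. Suppose that $\psi^n\to\psi$ uniformly, that $y^n\to\psi$ in $L^2[0,T]$, and that
$\Lambda\doteq\liminf_n\int_0^Te^{-\beta s}L(y^n,-\dot\psi^n)\,ds$ is finite.
Then $\psi$ is absolutely continuous and $\int_0^Te^{-\beta s}L(\psi,-\dot\psi)\,ds\le\Lambda$.
\end{lemma}

\begin{proof}
Along a subsequence that attains $\Lambda$, the derivatives $\dot\psi^n$ are bounded in $L^2$ by \eqref{eq:Lbd}. Hence $\psi$ is absolutely continuous and $\dot\psi^n\to\dot\psi$ weakly. By Ioffe's theorem \cite{Iof}, the integral of a nonnegative lower semicontinuous function that is convex in $v$ is lower semicontinuous under strong $L^1$ convergence of the positions and weak $L^1$ convergence of the velocities.
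\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:last}]
Fix a bounded continuous $\Phi$, and take $Z_n=X_n$ and $r_n=1/\gamma_n$. For each $n$ choose a control that is within $1/n$ of the infimum in \eqref{eq:rep}. Then $\gamma_nS_n\le2\|\Phi\|_\infty+1$. Define $\psi^n(s)\doteq X_n-\int_0^sV^n(u)\,du$.

\smallskip\noindent\emph{Step 1: Tightness.}
By Lemma \ref{lem:mom},
\begin{equation}\label{eq:Ymom}
\Ec|X_n|^2\le C,\qquad \Ec|Y^n(s)|^2\le C/\omega^n(s)\quad\text{for }s<t_n .
\end{equation}
Fix $T$, take $n$ large, and let $\mathcal K_n\doteq\{k\le n:t_n-t_k\le T\}$. For $k\in\mathcal K_n$ we have $\gamma_k\le C_T\gamma_n$ by \eqref{eq:omega}, and hence $\Ec|X_{k-1}|^2\le C_T$. By \eqref{eq:gk},
\[
\Ec\int_0^T|V^n|^2ds\le\sum_{k\in\mathcal K_n}\gamma_k\Ec|g_k|^2\le C_T(1+\gamma_nS_n)\le C_T .
\]
Thus $\psi^n$ is tight in $C([0,\infty):\R^d)$.

Next, $\psi^n(t_n-t_{k-1})-X_{k-1}=\sum_{j=k}^n\gamma_j(g_j-v_j)$, and $\psi^n$ moves by at most $\gamma_k|v_k|$ on the interval belonging to step $k$. Doob's inequality therefore gives
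\begin{equation}\label{eq:close}
\Ec\sup_{s\le T}|\psi^n(s)-Y^n(s)|^2\le C\sum_{k\in\mathcal K_n}\gamma_k^2\,\Ec|g_k|^2\le C_T\gamma_n\to0 .
\end{equation}

\smallskip\noindent\emph{Step 2: Passage to the limit.}
Take a subsequence along which $W_n(\Phi)$ tends to its lower limit and $\psi^n$ converges in law to some $\psi$. By \eqref{eq:close}, $(\psi^n,Y^n)$ converges in law to $(\psi,\psi)$ in $C([0,\infty):\R^d)\times L^2_{\rm loc}$. By Skorohod's theorem we may assume that the convergence is almost sure.

From \eqref{eq:Ymom}, \eqref{eq:close} and Fatou's lemma, $\Ec|\psi(s)|^2\le Ce^{\beta s}$ for every $s$. A second application of Fatou's lemma, along integer $s$, shows that \eqref{eq:adm} holds almost surely. By \eqref{eq:omega} and Lemma \ref{lem:lsc}, applied for every $T$,
\[
\liminf_{n\to\infty}\int_0^{t_n}\omega^nL(Y^n,-\dot\psi^n)\,ds\ge A(\psi)\quad\text{a.s.}
\]
Together with \eqref{eq:revcost} and Fatou's lemma, this gives
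\[
\liminf_{n\to\infty}W_n(\Phi)\ge\Ec\big[\Phi(\psi(0))+A(\psi)\big]\ge\inf(\Phi+I).\qedhere
\]
\end{proof}

\subsection{The average}
The next lemma is stated for general $K$, since it is used again in Section \ref{sec:eff}.

\begin{lemma}\label{lem:occ}
Let $\alpha<1$, $Z_n=\bar X_n$ and $r_n=n$, and let $\Phi$ be bounded and continuous. There is a random element $\pi$ of $\clp_1(K\times\R^d)$, with almost surely finite second moments, such that
\begin{equation}\label{eq:occ1}
\liminf_{n\to\infty}W_n(\Phi)\ge\Ec\Big[\Phi\Big(\int x\,d\pi\Big)+\int L\,d\pi\Big].
\end{equation}
Moreover, if $f\in C^2(\R^d)$ has a compactly supported gradient and $f\circ\Pi_K\le f$, then
\begin{equation}\label{eq:occ2}
\int\nabla f(x)\cdot v\,\pi(dx\,dv)\ge0\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
Choose controls within $1/n$ of the infimum in \eqref{eq:rep}, so that $S_n\le Cn$. Let $\pi^n\doteq n^{-1}\sum_{k=1}^n\delta_{(X_{k-1},v_k)}$. By Lemma \ref{lem:mom}, the expected second moments of $\pi^n$ are bounded. Hence $\pi^n$ is tight in $\clp_1(K\times\R^d)$, and its limit points have finite second moments. Let $\pi$ be a limit in law along a subsequence that attains $\liminf_nW_n(\Phi)$. We have $\bar X_n=\int x\,d\pi^n$ and $n^{-1}\sum_kc_k\ge\int L\,d\pi^n$. Since $L$ is nonnegative and lower semicontinuous, \eqref{eq:occ1} follows.

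Let $f$ be as in the statement. Then $f$ is bounded. Its gradient is bounded and Lipschitz, and so is H\"older continuous of order $1/2$. Therefore
\[
\frac{f(X_k)-f(X_{k-1})}{\gamma_k}\le\nabla f(X_{k-1})\cdot v_k+\nabla f(X_{k-1})\cdot(g_k-v_k)+C\gamma_k^{1/2}|g_k|^{3/2}.
\]
Average this inequality over $1\le k\le n$. By \eqref{eq:abel} the left side is $O(1/(n\gamma_n))$, which tends to zero because $\alpha<1$. The martingale term has second moment $O(1/n)$ by Lemma \ref{lem:mom}. By H\"older's inequality, the last term has expectation at most
\[
C\Big(\frac1n\sum_{k\le n}\gamma_k^2\Big)^{1/4}\Big(\frac1n\sum_{k\le n}\Ec|g_k|^2\Big)^{3/4}\to0 .
\]
So the negative part of $\int\nabla f(x)\cdot v\,d\pi^n$ tends to zero in probability. This integral is a continuous function on $\clp_1(K\times\R^d)$, and \eqref{eq:occ2} follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:avg}]
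Since $K=\R^d$, we may apply \eqref{eq:occ2} to both $f$ and $-f$. We do so for $f$ in a countable subset of $C_c^\infty(\R^d)$ that is dense for the norm $\|\nabla f\|_\infty$. It follows that $\pi\in\clm$ almost surely. The right side of \eqref{eq:occ1} is then at least $\inf(\Phi+J)$.
\end{proof}

\section{Preparation for the Lower Bounds}\label{sec:prep}

In this section and the next, $K=\R^d$ and Assumption \ref{as:low} holds. We refer to its two parts as cases (a) and (b). The goal is a control under which the recursion follows a prescribed path during the entire run. The paths will be made of pieces of finite action joined by straight \emph{links}. In case (a) a link may have infinite action. We then leave the noise unchanged on the link and let the contraction absorb the error.

\subsection{Regularizing the local rate function}
In case (b) we have $L(x,v)\le|v-h(x)|^2/(4c_0)$. The supremum defining $L(x,v)$ may be restricted to $|p|\le|v-h(x)|/c_0$, so $L$ is continuous. Let
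\[
L_N(y,w)\doteq\sup_{x,v\in\R^d}\big[L(x,v)-N|x-y|^2-N|v-w|^2\big].
\]

\begin{lemma}\label{lem:LN}
In case (b) there is an $N_0$ such that $L(y,w)\le L_N(y,w)\le N_0|w-h(y)|^2$ for $N\ge N_0$. Moreover, $L_N\to L$ pointwise as $N\to\infty$.
\end{lemma}

\begin{proof}
As $h$ is Lipschitz, $L(x,v)\le N_0(|w-h(y)|^2+|x-y|^2+|v-w|^2)$ for some $N_0$. This gives the upper bound, and the lower bound is trivial. It also shows that the supremum may be restricted to pairs with $(N-N_0)(|x-y|^2+|v-w|^2)\le N_0|w-h(y)|^2$. Convergence now follows from the continuity of $L$.
\end{proof}

\subsection{Following a path}
For an integrable function $\chi$ write $[\chi]_k\doteq\gamma_k^{-1}\int_{t_{k-1}}^{t_k}\chi(t)\,dt$. Let $\ph:[0,t_n]\to\R^d$ be absolutely continuous with $|\ph|\le M$, and let $\Gamma\subset[0,t_n]$ be a Borel set, the set of link times. Put
\begin{equation}\label{eq:lamq}
\lambda\doteq L(\ph,\dot\ph)1_{\Gamma^c},\qquad q\doteq|\dot\ph-h(\ph)|^21_\Gamma,\qquad D_n\doteq1+\int_0^{t_n}(\lambda+q)\,dt,
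\end{equation}
with the convention $\infty\cdot0=0$, and assume that $D_n<\infty$. Let $e_k\doteq X_k-\ph(t_k)$.

\begin{construction}\label{con}
\leavevmode
\begin{enumerate}
\item[(a)] In case (a), let $\rho_t\doteq\rho^{\ph(t),\dot\ph(t)}$ for a.e.\ $t\notin\Gamma$, and $\rho_t\doteq\mu$ for all other $t$. Take $\nu_k\doteq\gamma_k^{-1}\int_{t_{k-1}}^{t_k}\rho_t\,dt$.
\item[(b)] In case (b), take $\nu_k\doteq\rho^{X_{k-1},v_k}$ with $v_k\doteq[\dot\ph]_k-m\,e_{k-1}$.
\end{enumerate}
\end{construction}

\begin{proposition}\label{prop:track}
Under this control, $u_k\doteq\Ec|e_k|^2$ satisfies
\begin{equation}\label{eq:track1}
u_n\le C\gamma_n\sum_{k=1}^n[q]_k+C_M\gamma_nD_n,\qquad
\sum_{k=0}^nu_k\le C\sum_{k=1}^n[q]_k+C_M(t_n+D_n).
\end{equation}
The cost satisfies
\begin{equation}\label{eq:track2}
S_n\le\begin{cases}
\sum_{k\le n}[\lambda]_k&\text{in case (a)},\\[2pt]
\sum_{k\le n}[L_N(\ph,\dot\ph)]_k+C_MN(t_n+D_n)\quad\text{for all }N\ge N_0&\text{in case (b)}.
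\end{cases}
\end{equation}
Here $C$ does not depend on $(\ph,\Gamma,M)$, and $C_M$ depends on them only through $M$.
\end{proposition}

\begin{proof}
By \eqref{eq:Lbd} and the linear growth of $h$,
\begin{equation}\label{eq:vel}
|\dot\ph|^2\le C_M(1+\lambda+q).
\end{equation}
We first show that in both cases
\begin{equation}\label{eq:drift}
e_{k-1}\cdot(v_k-[\dot\ph]_k)\le-m|e_{k-1}|^2+|e_{k-1}|\,d_k,\qquad c_k\le C|e_{k-1}|^2+C_M[1+\lambda+q]_k,
\end{equation}
where $d_k$ is deterministic, $d_k=0$ in case (b), and $d_k^2\le2[q]_k+C_M\gamma_k[1+\lambda+q]_k$ in case (a).

In case (b), the first inequality holds by the choice of $v_k$. The second follows from $c_k=L(X_{k-1},v_k)\le C|v_k-h(X_{k-1})|^2$ and \eqref{eq:vel}.

In case (a), convexity of relative entropy gives $c_k\le[\lambda]_k$, which also proves \eqref{eq:track2} in this case. Integrating the contraction property against $\nu_k$ gives the first inequality in \eqref{eq:drift} with $d_k\doteq|[\dot\ph]_k-g(\ph(t_{k-1}),\nu_k)|$. We have $|\dot\ph(t)-g(\ph(t),\rho_t)|^2=q(t)$ for a.e.\ $t$. For $t\in[t_{k-1},t_k]$ we also have $|g(\ph(t),\rho_t)-g(\ph(t_{k-1}),\rho_t)|\le C\gamma_k[|\dot\ph|]_k$. Thus $d_k^2\le2[q]_k+C\gamma_k^2[|\dot\ph|^2]_k$, and \eqref{eq:vel} gives the claimed bound.

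Now $e_k=e_{k-1}+\gamma_k(g_k-[\dot\ph]_k)$, so
\[
u_k\le u_{k-1}+2\gamma_k\Ec\big[e_{k-1}\cdot(v_k-[\dot\ph]_k)\big]+2\gamma_k^2\big(\Ec|g_k|^2+[|\dot\ph|^2]_k\big).
\]
By \eqref{eq:ent} and \eqref{eq:drift}, $\Ec|g_k|^2\le Cu_{k-1}+C_M[1+\lambda+q]_k$. Fix $\kappa\in(\beta,2m)$ and use $2|e_{k-1}|d_k\le(2m-\kappa)|e_{k-1}|^2+Cd_k^2$. We obtain
\[
u_k\le(1-\kappa\gamma_k+C\gamma_k^2)u_{k-1}+\gamma_kb_k,\qquad b_k\doteq Cd_k^2+C_M\gamma_k[1+\lambda+q]_k .
\]
Also $u_0\le C_M$ and $\sum_{k\le n}\gamma_k[\lambda+q]_k\le D_n$. Lemma \ref{lem:rec} now gives \eqref{eq:track1}; in the bound for $u_n$, the part $C_M\gamma_k$ of $b_k$ is summed using \eqref{eq:sums}.

It remains to bound the cost in case (b). There $d_k=0$, so Lemma \ref{lem:rec} gives the better estimate $\sum_{k\le n}u_k\le C_M(t_n+D_n)$. By convexity of $L(x,\cdot)$ and the definition of $L_N$,
\[
c_k\le\big[L(X_{k-1},\dot\ph-me_{k-1})\big]_k\le[L_N(\ph,\dot\ph)]_k+CN\big(|e_{k-1}|^2+\gamma_k^2[|\dot\ph|^2]_k\big).
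\]
Taking expectations, summing and using \eqref{eq:vel} proves \eqref{eq:track2}.
\end{proof}

\section{Lower Bound Proofs}\label{sec:lower}

Throughout this section $\Phi$ is bounded and Lipschitz.

\subsection{The last iterate}
Take $Z_n=X_n$ and $r_n=1/\gamma_n$, and let $A(\psi)<\infty$. It suffices to prove that
\begin{equation}\label{eq:goal1}
\limsup_{n\to\infty}W_n(\Phi)\le\Phi(\psi(0))+A(\psi).
\end{equation}
Fix $\delta\in(0,1)$. We first modify the remote past of $\psi$.

If $\beta=0$, let $\hat\psi\doteq\psi$ and $\hat\Gamma\doteq\emptyset$. This path is bounded by Lemma \ref{lem:growth}.

If $\beta>0$, let $x_h$ be a zero of $h$. One exists by Brouwer's theorem, because $h$ is continuous and $x\cdot h(x)<0$ for large $|x|$. Let $\hat\psi$ equal $\psi$ on $[0,T]$, move linearly from $\psi(T)$ to $x_h$ on $\hat\Gamma\doteq[T,T+1]$, and stay at $x_h$ afterwards.

In both situations put $\hat w\doteq-d\hat\psi/ds$, $\hat\lambda\doteq L(\hat\psi,\hat w)1_{\hat\Gamma^c}$ and $\hat q\doteq|\hat w-h(\hat\psi)|^21_{\hat\Gamma}$. The functions $\hat\lambda$, $\hat q$ and $|\hat w-h(\hat\psi)|^2$ are integrable on $[0,\infty)$. For $\beta=0$ this follows from \eqref{eq:transp}. For $\beta>0$ it follows from \eqref{eq:Lbd}, since they vanish after time $T+1$. Moreover,
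\begin{equation}\label{eq:hat}
\int_0^\infty e^{-\beta s}\hat\lambda\,ds\le A(\psi),\qquad\int_0^\infty e^{-\beta s}\hat q\,ds\le\delta^2 .
\end{equation}
For $\beta>0$ the second integral is at most $Ce^{-\beta T}(1+|\psi(T)|^2)$, and Lemma \ref{lem:growth} allows us to fix $T$ so that it is at most $\delta^2$.

Apply Proposition \ref{prop:track} to $\ph(t)\doteq\hat\psi(t_n-t)$ and $\Gamma\doteq\{t\in[0,t_n]:t_n-t\in\hat\Gamma\}$. Then $\ph(t_n)=\psi(0)$, and $M$ and $D_n$ are bounded in $n$. For every integrable $\chi$, \eqref{eq:omega} and dominated convergence give
\[
\gamma_n\sum_{k=1}^n[\chi(t_n-\cdot)]_k=\int_0^\infty\omega^n\chi\,ds\to\int_0^\infty e^{-\beta s}\chi\,ds .
\]
So \eqref{eq:track1} and \eqref{eq:hat} yield $\limsup_n\Ec|X_n-\psi(0)|^2\le C\delta^2$.

In case (a), \eqref{eq:track2} yields $\limsup_n\gamma_nS_n\le A(\psi)$. In case (b) we have $\gamma_nt_n\to0$, because $\alpha>1/2$. Hence $\limsup_n\gamma_nS_n\le\int_0^\infty e^{-\beta s}L_N(\hat\psi,\hat w)\,ds$ for every $N\ge N_0$. By Lemma \ref{lem:LN} and dominated convergence, the right side tends, as $N\to\infty$, to
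\[
\int_0^\infty e^{-\beta s}L(\hat\psi,\hat w)\,ds\le\int_0^\infty e^{-\beta s}(\hat\lambda+C\hat q)\,ds\le A(\psi)+C\delta^2 .
\]
Using this control in \eqref{eq:rep} and letting $\delta\to0$ proves \eqref{eq:goal1}. This is the lower bound in Theorem \ref{thm:last}.\qed

\subsection{The average}
Let $\alpha<1$, $Z_n=\bar X_n$ and $r_n=n$. Fix $\pi\in\clm$ with $\int L\,d\pi<\infty$, and let $y\doteq\int x\,d\pi$. It suffices to prove that
\begin{equation}\label{eq:goal2}
\limsup_{n\to\infty}W_n(\Phi)\le\Phi(y)+\int L\,d\pi .
\end{equation}
We first replace $\pi$ by a periodic path. Write $\langle\chi\rangle$ for the mean of a periodic function $\chi$ over one period.

\begin{lemma}\label{lem:per}
For every $T\ge1$ there are a periodic absolutely continuous path $\ph$ and a set $\Gamma$ with the same period such that, with $\lambda$ and $q$ as in \eqref{eq:lamq},
\[
|\langle\ph\rangle-y|\le\frac{C_\pi}T,\qquad\langle\lambda\rangle\le\int L\,d\pi+\frac1T,\qquad\langle q\rangle\le\frac{C_\pi}T .
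\]
The constant $C_\pi$ does not depend on $T$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be the first marginal of $\pi$, and let $b(x)$ be the conditional mean of $v$ given $x$. By Jensen's inequality, $\int|b|^2d\vartheta<\infty$ and $\int L(x,b(x))\,\vartheta(dx)\le\int L\,d\pi$. Condition \eqref{eq:closed} says that $\nabla\cdot(b\vartheta)=0$ in the sense of distributions, so $\vartheta$ is a stationary solution of the continuity equation with velocity $b$. The superposition principle \cite[Theorem 8.2.1]{AGS} then provides a random absolutely continuous path $\phi$ on $[0,T]$ such that $\dot\phi=b(\phi)$ a.e.\ and $\phi(t)$ has law $\vartheta$ for every $t$.

Apply the law of large numbers to independent copies of $\phi$. We find deterministic paths $\phi_1,\dots,\phi_{j_0}$ such that
\begin{gather*}
\Big|\frac1{j_0T}\sum_j\int_0^T\phi_j\,dt-y\Big|\le\frac1T,\qquad
\frac1{j_0T}\sum_j\int_0^TL(\phi_j,\dot\phi_j)\,dt\le\int L\,d\pi+\frac1T,\\
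\frac1{j_0}\sum_j\big(|\phi_j(0)|^2+|\phi_j(T)|^2\big)\le2\int|x|^2d\vartheta+1 .
\end{gather*}
Run through these paths cyclically, joining $\phi_j(T)$ to $\phi_{j+1}(0)$ by a straight link of duration one, where $\phi_{j_0+1}\doteq\phi_1$. The resulting path $\ph$ has period $j_0(T+1)$. On the $j$th link, both $|\ph|$ and $q$ are at most $C(1+|\phi_j(T)|^2+|\phi_{j+1}(0)|^2)$. The three bounds follow.
\end{proof}

Apply Proposition \ref{prop:track} to the restriction of this path to $[0,t_n]$. Here $M$ does not depend on $n$, and $t_n+D_n=O(t_n)=o(n)$. If $\chi$ is periodic and locally integrable, then $a_k\doteq\int_0^{t_k}(\chi-\langle\chi\rangle)\,dt$ is bounded. So \eqref{eq:abel} and $n\gamma_n\to\infty$ give
\[
\frac1n\sum_{k=1}^n[\chi]_k\to\langle\chi\rangle .
\]
Since $\ph$ is uniformly continuous, we also get $n^{-1}\sum_{k<n}\ph(t_k)\to\langle\ph\rangle$. By \eqref{eq:track1}, $\limsup_nn^{-1}\sum_{k\le n}u_k\le C\langle q\rangle$. Hence
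\[
\limsup_{n\to\infty}\Ec|\bar X_n-y|\le C_\pi T^{-1/2}.
\]
In case (a), \eqref{eq:track2} gives $\limsup_nS_n/n\le\langle\lambda\rangle$. In case (b) it gives $\limsup_nS_n/n\le\langle L_N(\ph,\dot\ph)\rangle$ for every $N\ge N_0$. By Lemma \ref{lem:LN}, \eqref{eq:vel} and dominated convergence, this bound tends to $\langle L(\ph,\dot\ph)\rangle\le\langle\lambda\rangle+C\langle q\rangle$ as $N\to\infty$. Using this control in \eqref{eq:rep} and letting $T\to\infty$ proves \eqref{eq:goal2}. This is the lower bound in Theorem \ref{thm:avg}.\qed

\section{Compactness of Level Sets}\label{sec:cpt}

\begin{proposition}\label{prop:cpt}
The functions $I$ and $J$ have compact sublevel sets, and the infima that define them are attained when finite.
\end{proposition}

\begin{proof}
Fix $N<\infty$. By Lemma \ref{lem:growth}, paths with $A(\psi)\le N$ satisfy $|\psi(s)|^2\le C(1+N)e^{\beta s}$. By \eqref{eq:Lbd}, their derivatives are bounded in $L^2[0,T]$ for every $T$. So $\{A\le N\}$ is relatively compact in $C([0,\infty):\R^d)$. A limit of such paths obeys the same growth bound, and it has action at most $N$ by Lemma \ref{lem:lsc}. Thus $\{A\le N\}$ is compact. The claims for $I$ follow because $\psi\mapsto\psi(0)$ is continuous.

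Let $\pi\in\clm$ with $\int L\,d\pi\le N$. Taking $f(x)=|x|^2/2$ in \eqref{eq:closed} and using \eqref{eq:Lbd}, we get
\[
0=\int x\cdot v\,d\pi\le-m\int|x|^2d\pi+C(1+N).
\]
By \eqref{eq:Lbd} again, $\int(|x|^2+|v|^2)\,d\pi\le C(1+N)$. So these measures form a relatively compact subset of $\clp_1(\R^d\times\R^d)$. The moment bound, the bound on $\int L\,d\pi$ and \eqref{eq:closed} all pass to limits in this space, so the set is compact. The claims for $J$ follow because $\pi\mapsto\int x\,d\pi$ is continuous.
\end{proof}

\begin{remark}\label{rem:zero}
By Proposition \ref{prop:cpt}, \eqref{eq:transp} and \eqref{eq:growth}, $I(x)=0$ exactly when $x$ is the value at time $0$ of a bounded solution of $\dot x=h(x)$ on $(-\infty,0]$. For Lipschitz $h$, the zero set of $I$ is thus the global attractor of the mean flow. It contains the unstable equilibria and the orbits that leave them.
\end{remark}

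\section{Comparison with the M-Estimator}\label{sec:eff}

In this section we prove Theorem \ref{thm:eff}. We translate coordinates so that $x^*=0$. Assumption \ref{as:main} remains valid with a smaller $m>0$, which is enough because $\beta=0$. Assumption \ref{as:eff}(a) and the continuity of $h$ give $h(0)=0$. Parts (a) and (b) give
\begin{equation}\label{eq:lquad}
\ell(x)\ge\frac{|h(x)|^2}{4\sigma^2}\ge c_*|x|^2,\qquad x\in K,\qquad c_*\doteq\frac{m_*^2}{4\sigma^2}.
\end{equation}
The function $\Lambda_x(p)\doteq H(x,p)-p\cdot h(x)$ is convex, and $0\le\Lambda_x(p)\le\sigma^2|p|^2$. For a unit vector $e$ it follows that $|p|\,e\cdot\nabla\Lambda_x(p)\le\Lambda_x(p+|p|e)\le4\sigma^2|p|^2$. Hence
\begin{equation}\label{eq:tilt}
|\nabla_pH(x,p)-h(x)|\le4\sigma^2|p| .
\end{equation}
Put $\eps\doteq m_*/(2\sigma^2)$. In the next lemma, \eqref{eq:sub} will show that no oscillating strategy is cheaper than resting at $y$, and \eqref{eq:stab} will show that resting at $y$ is stable.

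\begin{lemma}\label{lem:cal}
There are a ball $U=\{|y|\le r_1\}$ in the interior of $K$ and continuous maps $p,\zeta:U\to\R^d$ that vanish at $0$ and have the following properties. For every $y\in U$, we have $y-p(y)/\eps\in K$, the function $H$ is $C^2$ near $(y,p(y))$, $\nabla_pH(y,p(y))=0$ and $\ell(y)=-H(y,p(y))$. Moreover, for all $x\in K$,
\begin{gather}
H\big(x,p(y)+\eps(x-y)\big)+\ell(y)+\zeta(y)\cdot(x-y)\le0,\label{eq:sub}\\
(x-y)\cdot\nabla_pH(x,p(y))\le-\tfrac12m_*|x-y|^2 .\label{eq:stab}
\end{gather}
\end{lemma}

\begin{proof}
We have $\nabla_pH(0,0)=0$, and $\nabla_p^2H(0,0)$ is the covariance matrix in Assumption \ref{as:eff}(c). The implicit function theorem gives a continuous $p(y)$, defined near $0$, with $p(0)=0$ and $\nabla_pH(y,p(y))=0$. By convexity, $\ell(y)=-H(y,p(y))$. Let $\zeta(y)\doteq-\nabla_xH(y,p(y))$. Then $\zeta(0)=0$, since $H(\cdot,0)\equiv0$. For small $y$ we have $y-p(y)/\eps\in K$, because $0$ is an interior point of $K$.

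Denote the left side of \eqref{eq:sub} by $\Psi_y(x)$. By construction, $\Psi_y(y)=0$ and $\nabla\Psi_y(y)=0$. By Assumption \ref{as:eff}(a),(b) and the choice of $\eps$,
\[
\Psi_0(x)=H(x,\eps x)\le(-\eps m_*+\sigma^2\eps^2)|x|^2=-\tfrac12\eps m_*|x|^2 .
\]
Therefore $\nabla^2\Psi_0(0)$ is negative definite. Similarly, by Assumption \ref{as:eff}(a), the symmetric part of $\nabla_x\nabla_pH(0,0)=\nabla h(0)$ has all its eigenvalues at most $-m_*$.

By continuity there is an $r_0>0$ with the following property. For $|x|,|y|\le r_0$, the matrix $\nabla^2\Psi_y(x)$ is negative definite, and the symmetric part of $\nabla_x\nabla_pH(x,p(y))$ has all its eigenvalues at most $-m_*/2$. Integrating along the segment from $y$ to $x$ proves \eqref{eq:sub} and \eqref{eq:stab} for $|x|,|y|\le r_0$.

Now let $x\in K$ with $|x|>r_0$. Assumption \ref{as:eff}(a),(b), the linear growth of $h$ and \eqref{eq:tilt} give
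\begin{gather*}
\Psi_y(x)\le-\tfrac12\eps m_*|x|^2+o(1)(1+|x|),\\
(x-y)\cdot\nabla_pH(x,p(y))+\tfrac12m_*|x-y|^2\le-\tfrac12m_*|x|^2+o(1)(1+|x|).
\end{gather*}
Here $o(1)$ does not depend on $x$ and tends to zero as $y\to0$. If $r_1\le r_0$ is small enough, both right sides are negative for all $|x|>r_0$ and $|y|\le r_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eff}]
Define the finite convex function
\[
\hat\ell(x)\doteq\sup_{y\in U}\big[\ell(y)+\zeta(y)\cdot(x-y)\big],\qquad x\in\R^d .
\]
For $y\in U$, let $Q_y(x)\doteq\frac\eps2|x-y+p(y)/\eps|^2$, so that $\nabla Q_y(x)=p(y)+\eps(x-y)$. The definition of $L$ and \eqref{eq:sub} give
\begin{equation}\label{eq:fenchel}
L(x,v)\ge\nabla Q_y(x)\cdot v+\ell(y)+\zeta(y)\cdot(x-y),\qquad(x,v)\in K\times\R^d .
\end{equation}
Taking $v=0$ shows that $\hat\ell\le\ell$. Taking $y=x$ in the supremum then shows that $\hat\ell=\ell$ on $U$. Since $\hat\ell$ is convex and $\hat\ell(0)=0$, \eqref{eq:lquad} gives $\hat\ell(x)\ge c_*r_1|x|$ outside $U$. Thus $\hat\ell$ is a rate function. With $r\doteq c_*r_1^2$, we have $\hat\ell\ge\min\{r,\ell\}$ and $\{\ell<r\}\subset U$.

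\smallskip\noindent\emph{Step 1: Upper bound.}
Let $\pi$ be as in Lemma \ref{lem:occ}, and fix $y\in U$. Let $\chi$ be smooth and nondecreasing, with $\chi(t)=t$ for $t\le1$ and $\chi$ constant on $[2,\infty)$. The center $y-p(y)/\eps$ of $Q_y$ lies in $K$, so $Q_y\circ\Pi_K\le Q_y$. Hence \eqref{eq:occ2} applies to $f=N\chi(Q_y/N)$. Letting $N\to\infty$ and using the second moments of $\pi$, we obtain $\int\nabla Q_y(x)\cdot v\,d\pi\ge0$ almost surely. Now integrate \eqref{eq:fenchel} against $\pi$ and take the supremum over a countable dense subset of $U$. This gives
\[
\int L\,d\pi\ge\hat\ell\Big(\int x\,d\pi\Big)\quad\text{a.s.}
\]
By \eqref{eq:occ1}, $\bar X_n$ satisfies the LDP upper bound with rate function $\hat\ell$. This implies the first assertion of the theorem.

\smallskip\noindent\emph{Step 2: Lower bound.}
Fix $y\in U$, write $p=p(y)$, and use the control
\[
\nu_k(dz)\doteq\exp\{p\cdot g(X_{k-1},z)-H(X_{k-1},p)\}\,\mu(dz).
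\]
Then $v_k=\nabla_pH(X_{k-1},p)$ and $c_k=c(X_{k-1})$, where $c(x)\doteq p\cdot\nabla_pH(x,p)-H(x,p)$. By \eqref{eq:tilt}, $0\le c\le4\sigma^2|p|^2$. The function $c$ is continuous at $y$, and $c(y)=\ell(y)$. Since $y\in K$, projection does not increase the distance to $y$. So \eqref{eq:stab} and \eqref{eq:ent} show that $u_k\doteq\Ec|X_k-y|^2$ satisfies
\[
u_k\le(1-m_*\gamma_k+C\gamma_k^2)u_{k-1}+C\gamma_k^2 .
\]
By Lemma \ref{lem:rec} and \eqref{eq:sums}, $u_k\le C\gamma_k$. Hence $\Ec|\bar X_n-y|\to0$ and $S_n/n\to\ell(y)$. By \eqref{eq:rep},
\[
\liminf_{n\to\infty}\frac1n\log\PP(\bar X_n\in G)\ge-\ell(y)\qquad\text{for all open }G\text{ and all }y\in G\cap U .
\]
This implies the second assertion.

\smallskip\noindent\emph{Step 3: Proof of \eqref{eq:bahadur}.}
Let $0<\delta<r_1$ and $\ell_\delta\doteq\min_{|x|=\delta}\ell(x)$. The function $\hat\ell$ is nondecreasing along rays from $0$, so $\inf_{|x|\ge\delta}\hat\ell=\ell_\delta$. Since $\ell\ge\hat\ell$ and $\ell$ is continuous on $U$, we also have $\inf_{|x|>\delta}\ell=\inf_{\delta<|x|\le r_1}\ell=\ell_\delta$. Steps 1 and 2 now give \eqref{eq:bahadur}.
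\end{proof}

\section{Illustrative Examples}\label{sec:ex}

The first three examples are applications. The last two show that the restrictions on the step sizes and the confinement condition cannot be dropped.

\begin{description}
\item[\textbf{Exponential families and Bahadur's bound}]
Let $\mu_0$ be a law on $\R^d$ whose support is bounded and is not contained in a hyperplane. Let $\mu_x(dz)\doteq e^{x\cdot z-\Lambda(x)}\mu_0(dz)$, where $\Lambda(x)$ is the normalizing constant. Take $K$ compact, $\mu=\mu_{x^*}$ with $x^*$ in the interior of $K$, and $g(x,z)=z-\nabla\Lambda(x)$, which is the score. Then
\[
H(x,p)=\Lambda(x^*+p)-\Lambda(x^*)-p\cdot\nabla\Lambda(x),
\]
and Assumptions \ref{as:main} and \ref{as:eff} hold. The minimum over $p$ is attained at $x-x^*$, so $\ell(x)=R(\mu_x\|\mu_{x^*})$ on $K$. Bahadur's bound \cite{BGZ,KK} states that every sequence of estimators $T_n$ that is consistent on the interior of $K$ satisfies
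\[
\liminf_{n\to\infty}\frac1n\log\PP(|T_n-x^*|>\delta)\ge-\inf\{R(\mu_x\|\mu_{x^*}):x\in\operatorname{int}K,\ |x-x^*|>\delta\}.
\]
By \eqref{eq:bahadur}, the one-pass estimator $\bar X_n$ attains this bound for every sufficiently small fixed $\delta$, whatever the values of $a>0$ and $\alpha\in(0,1)$.

\item[\textbf{Regression and quantiles}]
Consider least squares or logistic regression with bounded data and compact $K$. Theorem \ref{thm:eff} applies if the risk is strongly convex on $K$, its minimizer $x^*$ is interior, and the gradient at $x^*$ has a nonsingular covariance. With a ridge penalty and $K=\R^d$, Assumption \ref{as:low}(a) holds, and Theorems \ref{thm:last} and \ref{thm:avg} give full LDPs. When $\alpha=1$, the modulus of convexity of the penalty must exceed $1/(2a)$.

For the $\tau$-quantile of a continuous distribution function $F_\mu$, take $g(x,z)=\tau-1_{\{z\le x\}}$ and a compact interval $K$. Theorem \ref{thm:eff} applies if the quantile $x^*$ is interior and $F_\mu$ is $C^2$ near $x^*$ with $F_\mu'(x^*)>0$. It gives the rate of the sample quantile,
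\[
\ell(x)=\tau\log\frac\tau{F_\mu(x)}+(1-\tau)\log\frac{1-\tau}{1-F_\mu(x)} .
\]

\item[\textbf{Gradient systems with Gaussian noise}]
Let $K=\R^d$, $\alpha<1$ and $g(x,z)=-\nabla f(x)+z$, with $\mu$ standard Gaussian. Suppose that $\nabla f$ is Lipschitz and that $x\cdot\nabla f(x)\ge c|x|^2-C$ for some $c>0$. Assumption \ref{as:low}(b) holds, and $L(x,v)=\frac12|v+\nabla f(x)|^2$. By \eqref{eq:closed}, the cross term integrates to zero under every $\pi\in\clm$. It is therefore optimal to take $v=0$, and $J$ is the convex envelope of $\ell=\frac12|\nabla f|^2$; compare \cite{BZ}. In particular $J$ vanishes on the convex hull of the critical points of $f$.

For the strongly convex function $f(x)=x^2-\cos x$ on $\R$, one finds $\ell''(5\pi/2)=3-5\pi<0$. Hence $J(5\pi/2)<\ell(5\pi/2)$, and the identity in Theorem \ref{thm:eff} is in general only local.

\item[\textbf{Restrictions on the step sizes}]
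Let $K=\R$ and let $\mu$ be standard Gaussian. If $g(x,z)=-m_0x+z$, $\alpha=1$ and $0<2m_0\le\beta$, then $X_n$ is Gaussian with bounded mean and $\operatorname{Var}(X_n)/\gamma_n\to\infty$. No LDP with speed $1/\gamma_n$ can hold. So the threshold $m>\beta/2$ is sharp.

We now show that the lower bound for $X_n$ can fail in case (b) for every $\alpha\le1/2$. Take $\gamma_k=k^{-\alpha}$ and $g(x,z)=h(x)+z$, where $h(x)=x$ for $|x|\le1$ and $h(x)=2\operatorname{sgn}(x)-x$ otherwise. Then $I(0)=0$. For $n/2\le j<n$, put
\[
\Theta_{j,k}\doteq\prod_{i=j+2}^k(1+\gamma_i),\qquad G_j\doteq\sum_{k=j+1}^n\frac{\gamma_k\xi_k}{\Theta_{j,k}},\qquad X_j'\doteq X_j+\gamma_{j+1}h(X_j).
\]
The variable $G_j$ is a centered Gaussian independent of $X_j'$. Its variance lies between $\gamma_n^2$ and $4\gamma_n$, because $\sum_{k\ge j+2}\gamma_k/\Theta_{j,k}\le1$ by telescoping. If $|X_k|\le1$ for $j<k<n$, then $X_n=\Theta_{j,n}(X_j'+G_j)$.

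Suppose that $|X_n|<1/2$, and let $j_1\doteq\lceil n/2\rceil$. If $|X_k|\le1$ for all $j_1\le k<n$, then $|X'_{j_1}+G_{j_1}|<1/(2\Theta_{j_1,n})$. For some $c>0$ and large $n$, this has probability at most $1/(\gamma_n\Theta_{j_1,n})\le e^{-cn^{1-\alpha}}$. Otherwise let $j$ be the last index in $[j_1,n)$ with $|X_j|>1$. Then $|X_j'|\ge1$, and so $|G_j|\ge1/2$. Altogether,
\[
\PP(|X_n|<1/2)\le e^{-cn^{1-\alpha}}+2n\,e^{-n^\alpha/32}.
\]
For $\alpha\le1/2$ this decays exponentially at speed $n^\alpha$, although $I(0)=0$.

\item[\textbf{Lack of confinement}]
Let $K=\R$, $x_0=0$, $\gamma_k=k^{-\alpha}$ with $\alpha<1$, and $g(x,z)=-\tanh x+z$, where $\xi_k=\pm2$ with equal probabilities. The noise is bounded and the objective $\log\cosh x$ is strictly convex, but Assumption \ref{as:main} fails.

With probability $2^{-N}$, the first $N$ samples all equal $2$. On this event $X_k\ge t_k\ge k^{1-\alpha}$ for $k\le N$, so $\sum_{k<N}X_k\ge cN^{2-\alpha}$ for some $c>0$ and all $N\ge2$. The maps $x\mapsto x-\gamma_k\tanh x$ are nondecreasing. Hence, from step $N$ on, the iterates dominate those restarted from $0$ with the same noise, whose joint law is symmetric. With conditional probability at least $1/2$, we thus have $\sum_{N\le k<n}X_k\ge0$. Choosing $N$ of order $n^{1/(2-\alpha)}$ gives, for large $n$,
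\[
\PP(\bar X_n\ge1)\ge\exp\{-Cn^{1/(2-\alpha)}\}.
\]
So the error probability of the average is not exponentially small. After projection onto $K=[-1,1]$, Theorem \ref{thm:eff} applies and gives the rate of the M-estimator near $0$.
\end{description}

\end{document}
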